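\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{AssumptionA}{Assumption A}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathcal V}
\newcommand{\bA}{\mathbf A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{Minimax Estimation of Convex Sets from Noisy Data\\ for All Sample Sizes and All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of a convex subset of $\R^d$ from $n$ noisy values of its indicator function, under a design that is uniform on the cube or Gaussian. We determine the minimax risk as a function of both $n$ and $d$. For $n\geq e^d$ it is $d^{-1/2}n^{-2/(d+1)}$ up to universal constants. For $1<n\leq e^d$ it is $\min(1,\sqrt d/\ln n)$ up to a factor of order at most $\ln(ed/\ln n)$. In particular, the sample complexity at accuracy $\eps\geq d^{-1/2}$ is $\exp(\tilde\Theta(\sqrt d/\eps))$, whereas the Gaussian surface area method gives $\exp(\tilde O(\sqrt d/\eps^2))$. For the Gaussian design we reach the improved exponent in time polynomial in $n$ and $d$. The main step is the Dudley--Bronshtein entropy bound with its sharp dependence on the dimension: for $\eps\leq d^{-1/2}$, the $\eps$-entropy of convex sets is at most $(C/(\eps\sqrt d))^{(d-1)/2}$.
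\end{abstract}

\section{Introduction}
\subsection{Definitions and notations}

Let $d\geq2$. The data are $n$ independent pairs $(X_i,Y_i)$ with
\begin{equation}\label{model}
Y_i=I(X_i\in G)+\xi_i,\qquad i=1,\ldots,n.
\end{equation}
The unknown set $G$ belongs to the class $\mathcal C_d$ of closed convex subsets of $\R^d$, and the errors $\xi_i$ are i.i.d.\ and independent of the $X_i$. The law $\mu$ of the $X_i$ is one of the following:
\begin{itemize}
\item[(U)] the uniform distribution on $[0,1]^d$;
\item[(N)] the standard normal distribution $\gamma$ on $\R^d$.
\end{itemize}
The minimax risk is
\[
\mathcal R_n(\mathcal C_d)=\inf_{\hat G}\sup_{G\in\mathcal C_d}\E_G\big[\mu(\hat G\triangle G)\big],
\]
where $\hat G$ ranges over all set estimators. The noise level is $\sigma\geq0$, and $\bar n=n/(1+\sigma^2)$ is the effective sample size. We put
\begin{equation}\label{rate}
\rho_{n,d}=\begin{cases}
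1&\text{if }\ln\bar n\leq\sqrt d,\\
\sqrt d/\ln\bar n&\text{if }\sqrt d<\ln\bar n\leq d,\\
d^{-1/2}\,\bar n^{-2/(d+1)}&\text{if }\ln\bar n>d,
\end{cases}
\end{equation}
and we let $\Lambda_{n,d}=\ln(ed/\ln\bar n)$ in the second range and $\Lambda_{n,d}=1$ in the other two.

The metric entropy $H(\eps)$ is the logarithm of the least cardinality of a family $\mathcal N_\eps\subseteq\mathcal C_d$ such that every $G\in\mathcal C_d$ satisfies $\mu(G\triangle P)\leq\eps$ for some $P\in\mathcal N_\eps$. We write $h_A(\theta)=\sup_{x\in A}\theta\cdot x$ for the support function, $|\cdot|$ for the Euclidean norm and $\#$ for cardinality. A polytope is the convex hull of a nonempty finite set. The letters $c,C,c_0,C_1,\ldots$ denote positive \emph{universal} constants, which never depend on $d$, $n$, $\sigma$ or $\eps$. The values of $c$ and $C$ may change from one occurrence to the next.

\subsection{Former results and contributions}

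Brunel \cite{Br1} studied model \eqref{model} under design (U). He proved that $\mathcal R_n(\mathcal C_d)$ lies between $n^{-2/(d+1)}$ and $(\ln n/n)^{2/(d+1)}$, up to factors depending on $d$ and $\sigma$. The logarithm disappears if one uses the entropy bound of Dudley \cite{Du} and Bronshtein \cite{Bro}; see \cite{KT,MT} for this method and Han \cite{Han} for least squares over the whole class. These results settle the problem when $d$ is fixed. They say little when $d$ is large. For instance, the hypotheses behind the lower bound of \cite{Br1} lie in the ball inscribed in the cube, whose volume is $d^{-d/2}e^{O(d)}$.

The dependence of such constants on $d$ is raised in the survey \cite{Br2}, for the model in which points are drawn uniformly from the unknown body. In that model Kur, Dagan and Rakhlin \cite{KDR} proved the lower bound $cn^{-2/(d+1)}$, so exponentially many observations are needed.

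In learning theory, model \eqref{model} has been studied for large $d$, with emphasis on fixed accuracy $\eps$. Under design (N), Klivans, O'Donnell and Servedio \cite{KOS} used Ball's bound $Cd^{1/4}$ on the Gaussian surface area of convex sets \cite{Ba} to show that $d^{O(\sqrt d/\eps^2)}$ observations suffice (see \cite{CFSS} for this form of their result). They also showed that $2^{\Omega(\sqrt d)}$ are necessary at a small constant accuracy. Pesenti, Slot and Wiedmer \cite{PSW} recently extended the exponent $\tilde O(\sqrt d/\eps^2)$ to agnostic learning. In terms of risk, these upper bounds are of order $(\sqrt d/\ln n)^{1/2}$ up to logarithms, and Ball's bound cannot be improved \cite{Na}. For general product designs, Harms and Yoshida \cite{HY} obtained $(d/\eps)^{O(d)}$ observations. A discrete version of the problem is treated in \cite{BBH}.

Our main result is that, for both designs, for Gaussian noise, and for all $n$, $d$ and $\sigma$,
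\[
c\,\rho_{n,d}\leq\mathcal R_n(\mathcal C_d)\leq C\,\Lambda_{n,d}\,\rho_{n,d}.
\]
Thus the constant in front of the classical rate is of order $d^{-1/2}$. For subexponential samples, the risk is, up to logarithms, the square of the bound given by surface area. The factor $\Lambda_{n,d}$ is bounded as soon as $\bar n\geq e^{cd}$, and it never exceeds $\ln(e\sqrt d)$. We have not been able to remove it.

The same two regimes, with a transition at $\eps=d^{-1/2}$, were found by Gorodzha, Hoehner and Kur \cite{GHK} for the number of vertices needed to approximate the Euclidean ball. See also \cite{DNS} on Gaussian approximation by intersections of halfspaces. Those sharp estimates concern particular bodies and do not bound the entropy of $\mathcal C_d$.

Section 2 states the entropy bound. Section 3 gives the upper and lower bounds on the risk. Section 4 describes an estimator for design (N) that runs in polynomial time. Section 5 discusses what remains open. The theorems are proved in Section 6 and the lemmas in Section 7.

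\section{Metric Entropy of Convex Sets}

We first record what the classical argument gives when its constants are tracked.

\begin{lemma}\label{crude}
For every $\delta>0$, the nonempty compact convex subsets of $[0,1]^d$ can be partitioned into at most $\exp\big((Cd/\delta)^{(d-1)/2}\big)$ classes of Hausdorff diameter at most $\delta$. The symmetric difference of two sets of the same class has volume at most $4d\delta$.
\end{lemma}

Under design (U) this yields $H(\eps)\leq(Cd^2/\eps)^{(d-1)/2}$. The next theorem replaces $d^2$ by $d^{-1/2}$.

\begin{theorem}\label{entropy}
For both designs and all $d\geq2$,
\begin{align}
H(\eps)&\leq\exp\Big(C\,\frac{\sqrt d}{\eps}\,\ln\big(e\eps\sqrt d\big)\Big)&&\text{if }d^{-1/2}\leq\eps\leq1,\label{H1}\\
H(\eps)&\leq\Big(\frac{C}{\eps\sqrt d}\Big)^{(d-1)/2}&&\text{if }0<\eps\leq d^{-1/2}.\label{H2}
\end{align}
\end{theorem}

The lower bounds of Section 3.2 show that \eqref{H2} is sharp up to the value of $C$, and that \eqref{H1} is sharp up to the logarithm in the exponent.

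In the proof, a convex set is represented by its distance function in a suitable anisotropic metric. This metric has two properties. First, taking parallel sets does not decrease the measure of a symmetric difference by more than a constant factor, once a mild weight is included. So distant sets have distant distance functions in $L^1$. Second, the truncated distance functions have second derivatives of size $\sqrt d$ in $L^1$. They are therefore determined, to accuracy $\eps$, by eigenfunctions of a diffusion operator with eigenvalues below $C\sqrt d/\eps$. Surface area controls only first derivatives, which is why it leads to $\sqrt d/\eps^2$.

\section{Estimation of General Convex Sets}

\subsection{Upper bound}

\begin{AssumptionA}
For all $u\in\R$, $\E[e^{u\xi_1}]\leq e^{\sigma^2u^2/2}$.
\end{AssumptionA}

We use the least squares criterion of \cite{Br1} on a net of minimal size:
\[
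\hat G_\eps\in\underset{P\in\mathcal N_\eps}{\operatorname{argmin}}\ \mathcal A(P),\qquad\mathcal A(P)=\sum_{i=1}^n(1-2Y_i)I(X_i\in P).
\]

\begin{theorem}\label{upper}
Under Assumption A, for both designs, all $\eps\in(0,1]$ and all $x>0$,
\begin{equation}\label{dev}
\sup_{G\in\mathcal C_d}\PP_G\Big[\mu(\hat G_\eps\triangle G)>8\eps+\frac{16\,(H(\eps)+2x)}{\bar n}\Big]\leq2e^{-x}.
\end{equation}
For a choice of $\eps$ that depends only on $\bar n$ and $d$,
\[
\sup_{G\in\mathcal C_d}\E_G\big[\mu(\hat G_\eps\triangle G)\big]\leq C\,\Lambda_{n,d}\,\rho_{n,d}.
\]
\end{theorem}

\subsection{Lower bound}

\begin{theorem}\label{lower}
Let the errors be $N(0,\sigma^2)$, where $\sigma=0$ is allowed. For both designs, all $n\geq1$ and all $d\geq2$,
\[
\mathcal R_n(\mathcal C_d)\geq c\,\rho_{n,d}.
\]
\end{theorem}

Let $n(\eps)$ be the least $n$ such that $\mathcal R_n(\mathcal C_d)\leq\eps$, and let $\bar n(\eps)=n(\eps)/(1+\sigma^2)$. By \eqref{dev},
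\begin{equation}\label{nH}
\bar n(\eps)\leq C\,(H(\eps/16)+1)/\eps.
\end{equation}
Combining this with Theorem \ref{entropy}, and inverting \eqref{rate} in Theorem \ref{lower}, we obtain the sample complexity.

\begin{corollary}\label{sample}
Let the errors be $N(0,\sigma^2)$ and let $0<\eps\leq c_0$. For both designs,
\begin{align*}
\exp\Big(c\,\frac{\sqrt d}{\eps}\Big)&\leq\bar n(\eps)\leq\exp\Big(C\,\frac{\sqrt d}{\eps}\ln\big(e\eps\sqrt d\big)\Big)&&\text{if }\eps\geq d^{-1/2},\\
\Big(\frac{c}{\eps\sqrt d}\Big)^{(d+1)/2}&\leq\bar n(\eps)\leq\Big(\frac{C}{\eps\sqrt d}\Big)^{(d+1)/2}&&\text{if }\eps\leq d^{-1/2}.
\end{align*}
\end{corollary}

Through \eqref{nH}, these lower bounds also give the sharpness of Theorem \ref{entropy} announced above.

\section{Estimation in polynomial time}

The estimator $\hat G_\eps$ searches a very large net. Under design (N) and for $\bar n\leq e^d$, a nearly optimal estimator can be written down explicitly. Let $\mathrm{He}_j$, $j\in\mathbb N^d$, be the orthonormal Hermite polynomials, of degree $\|j\|_1$. Given $t\in(0,1)$ and an integer $k$, set
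\[
\hat f=\sum_{\|j\|_1\leq k}(1-t)^{\|j\|_1/2}\Big(\frac1n\sum_{i=1}^nY_i\,\mathrm{He}_j(X_i)\Big)\mathrm{He}_j,\qquad\tilde G=\sqrt{1-t}\,\{\hat f>1/2\}.
\]

\begin{theorem}\label{fast}
Consider design (N), let Assumption A hold, and suppose that $0<\ln\bar n\leq d$. For a choice of $t$ and $k$ that depends only on $\bar n$ and $d$, the coefficients of $\hat f$ can be computed in $O(d^2n^2)$ arithmetic operations, and
\[
\sup_{G\in\mathcal C_d}\E_G\big[\gamma(\tilde G\triangle G)\big]\leq C\,(\ln ed)^3\,\frac{\sqrt d}{\ln\bar n}.
\]
\end{theorem}

Thus the improvement from $\sqrt d/\eps^2$ to $\sqrt d/\eps$ also applies to the running time. The estimator is a damped version of the low-degree algorithm of \cite{KOS}, and what is new is its analysis. Smoothing for a time $t$ blurs a boundary over a width $\sqrt t$, but it moves the level $1/2$ only by about $t$ times the mean curvature. This is the principle of the threshold dynamics of Merriman, Bence and Osher \cite{MBO}. We make it quantitative for arbitrary convex sets by means of Ehrhard's inequality.

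\section{Discussion}

The lower bound explains the form of \eqref{rate}. Both designs put most of their mass in a spherical shell of relative width $d^{-1/2}$. The hard hypotheses are balls whose boundary lies in this shell, with random caps removed. If there are $M\leq e^d$ caps, the points that belong to exactly one cap lie mainly in a shell of relative width $1/\ln M$, which has mass $\sqrt d/\ln M$. For a design uniform on a ball, the mass lies in a shell of relative width $1/d$ instead. This accounts for the factor $d^{-1/2}$ between \eqref{rate} and the lower bound of \cite{KDR}.

The factor $\Lambda_{n,d}$ comes from counting all eigenfunctions with eigenvalue at most $\lambda=C\sqrt d/\eps$. Under design (N) there are $\binom{d+\lfloor\lambda\rfloor}{d}$ of them, whereas the lower bound uses only $e^{c\lambda}$ caps. We expect the lower bound to be the truth.

\paragraph{Conjecture 1} Theorem \ref{upper} holds with $\Lambda_{n,d}$ replaced by $1$.

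\paragraph{Conjecture 2} Under design (U), some estimator computable in time polynomial in $n$ and $d$ satisfies the bound of Theorem \ref{fast}, possibly with a higher power of $\ln(ed)$.

\section{Proofs}

From now on design (U) is rescaled to $(-1,1)^d$, which changes neither $H$ nor the risk.

\paragraph{Proof of Theorem \ref{entropy}}
We shall partition $\mathcal C_d$ into classes of diameter at most $4\eps$, the logarithm of the number of classes being bounded as in \eqref{H1} and \eqref{H2}. This suffices, because replacing $\eps$ by $\eps/4$ only changes $C$, and both bounds have the form $e^{Cd}$ when $\eps$ is of order $d^{-1/2}$.

\medskip\noindent\emph{Step 1: coordinates.}
We write $x_i=T(z_i)$, or $x=T(z)$ for short, where
\begin{align*}
&\text{(U)}:\quad T(t)=\tanh t,&&V(t)=2\ln\cosh t,&&\iota=1,\\
&\text{(N)}:\quad T(t)=t,&&V(t)=t^2/2,&&\iota=0.
\end{align*}
The law $\nu$ of $z$ has density proportional to $e^{-\V}$, where $\V(z)=\sum_iV(z_i)$. In both cases
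\[
T'=e^{-\iota V},\qquad0\leq V''\leq2,\qquad V'^2\leq4V,\qquad|t|\leq V(t)+1,
\]
and the functions $\iota V'$, $V'''$, $V''''$ and $V'V'''$ are bounded. We abbreviate $v_i=V'(z_i)$, $v_i'=V''(z_i)$ and $s_i=T'(z_i)$. Norms of functions are taken with respect to $\nu$. For a universal constant $K$ chosen in Step 2, let
\[
\Omega_j=\{\V\leq(K+j)d\},\qquad j=0,1,2.
\]
On the compact set $\Omega_2$ we have
\begin{equation}\label{core}
|v|\leq C\sqrt d,\qquad|T(z)|\leq C\sqrt d,\qquad\sum_i|z_i|\leq Cd,\qquad\min_is_i\geq e^{-Cd}.
\end{equation}

\medskip\noindent\emph{Step 2: small dimensions and the complement of $\Omega_0$.}
For $k\in\mathbb Z^d$ let $Q_k=k+[0,1]^d$ and $\pi_k=\exp(-\min_{Q_k}\V)\leq1$. On the box $T(Q_k)$, the measure $\mu$ is at most $\pi_k$ times the uniform probability measure. Also $\sum_k\pi_k^{1/4}\leq C^d$.

Take any family of these cubes, and let $Z$ be the sum of $\pi_k^{1/2}$ over the family. In each of its boxes, apply Lemma \ref{crude} with relative volume error $\eps_k=\eps/(Z\pi_k^{1/2})$, adding one class for the empty set. When $\eps_k\geq1$, use a single class. We obtain a partition of $\mathcal C_d$ whose classes have diameter at most $\sum\pi_k\eps_k=\eps$ on the union of the boxes. The logarithm of the number of classes is at most
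\begin{equation}\label{tail}
\Big(\frac{Cd^2Z}{\eps}\Big)^{(d-1)/2}\sum_k\pi_k^{(d-1)/4}\leq\Big(\frac{Cd^2Z}{\eps}\Big)^{(d-1)/2}.
\end{equation}
With the family of all cubes, this proves the theorem for $d$ below any given universal constant. So we may assume that $d$ is large.

Since $V(t+h)\leq2V(t)+2$ for $|h|\leq1$, a cube not contained in $\Omega_0$ has $\pi_k\leq e^{-(K-2)d/2}$. We fix $K$ so that $Z\leq e^{-d}$ for the family of these cubes. Then \eqref{tail} is bounded as in \eqref{H2}. If $\eps\geq d^{-1/2}$, one class is enough, since $\nu(\Omega_0^c)\leq e^{-d}\leq\eps$.

It remains to deal with the pseudo distance
\[
\Delta(A,A')=\mu\big((A\triangle A')\cap T(\Omega_0)\big).
\]
The polytopes contained in $[-C\sqrt d,C\sqrt d]^d$ are dense in $\mathcal C_d$ for $\Delta$. It is therefore enough to bound $\ln\#\mathcal P$ for every finite family $\mathcal P$ of such polytopes whose mutual $\Delta$-distances are at least $\eps$. A maximal such family then gives classes of $\Delta$-diameter at most $3\eps$.

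\medskip\noindent\emph{Step 3: distance functions.}
Put $\beta=d^{-1/4}$. For $z,\theta\in\R^d$ let $p=(s_i\theta_i)_{i\leq d}$, which is the gradient of $z\mapsto\theta\cdot T(z)$. For a polytope $A$ define
\[
N(z,\theta)=\big(\beta^2|p|^2+\beta^4(v\cdot p)^2\big)^{1/2},\qquad\varphi_A(z)=\max_{|\theta|=1}\frac{\theta\cdot T(z)-h_A(\theta)}{N(z,\theta)}.
\]
Under design (N), the two terms of $N$ correspond to a parallel displacement by $d^{-1/4}$ and to a dilation by $1+d^{-1/2}$. These are the two deformations that Nazarov \cite{Na} combines to bound Gaussian surface area. We also need the weight
\[
w=\cosh(3S),\qquad S=\beta^2\sum_i(v_i'-v_i^2).
\]
Under $\nu$ the summands are i.i.d., centered, and have an exponential moment. Hence $\|w\|_1\leq C$ for large $d$. By \eqref{core}, $w\leq e^{C\sqrt d}$ on $\Omega_2$.

\begin{lemma}\label{expand}
For large $d$, all polytopes $A,A'$ and all $r\in(0,3]$,
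\[
\mu\big((A\setminus A')\cap T(\Omega_0)\big)\leq C\int_{\Omega_1}I(\varphi_A\leq r<\varphi_{A'})\,w\,d\nu.
\]
\end{lemma}

Lemma \ref{expand} says that each level of $\varphi_A$ carries enough information about $A$. We can therefore store different sets at different levels of a single function. This is how the exponent $(d-1)/2$, rather than $d/2$, will arise.

Fix a smooth nondecreasing function $\chi$ with $\chi(a)=a$ on $[0,4]$ and $\chi'=0$ outside $[-1,5]$. Let $\zeta$ be a fixed smooth function of $\V/d$ with values in $[0,1]$, equal to $1$ on $\Omega_1$ and to $0$ outside $\Omega_2$. For $m\geq1$ and an $m$-tuple $\bA=(A_1,\ldots,A_m)$ of polytopes, put
\begin{equation}\label{U}
r_j=1+\frac jm,\qquad\Psi_\bA=\max_{1\leq j\leq m}\Big(r_j\varphi_{A_j}-\frac{r_j^2}2\Big),\qquad U_\bA=\zeta\,w\,\chi(\Psi_\bA).
\end{equation}

\begin{lemma}\label{interp}
For large $d$, any two functions $U,U'$ of the form \eqref{U} are Lipschitz and satisfy
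\[
\|\nabla(U-U')\|_1^2\leq C\sqrt d\,\|U-U'\|_1.
\]
\end{lemma}

\begin{lemma}\label{cover}
Let $d$ be large, $\eps\in(0,1]$ and $B\geq2$. Let $\mathcal U$ be a set of functions of the form \eqref{U} whose diameter in the supremum norm is at most $B\eps$. Then $\mathcal U$ can be partitioned into at most $\exp\big(CB^3D(C\sqrt d/\eps)\big)$ classes of $L^1$-diameter at most $\eps$, where
\[
D(\lambda)=\exp\big(C\lambda\ln(ed/\lambda)\big)\ \text{ if }\lambda\leq d,\qquad D(\lambda)=(C\lambda/d)^{d/2}\ \text{ if }\lambda>d.
\]
\end{lemma}

\medskip\noindent\emph{Step 4: separation.}
Suppose that either $m=1$, or
\begin{equation}\label{close}
|\varphi_A-\varphi_{A'}|\leq\frac1{8m^2}\quad\text{on $\Omega_2$, for all }A,A'\in\mathcal P.
\end{equation}
We claim that for all $\bA,\bA'\in\mathcal P^m$,
\begin{equation}\label{sep}
\|U_\bA-U_{\bA'}\|_1\geq\frac cm\sum_{j=1}^m\Delta(A_j,A_j').
\end{equation}
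Let $|r-r_j|\leq1/(8m)$, and let $z\in\Omega_1$ satisfy $\varphi_{A_j}(z)\leq r<\varphi_{A_j'}(z)$. We check that the maxima defining $\Psi_\bA(z)$ and $\Psi_{\bA'}(z)$ are both attained at the index $j$. This is trivial if $m=1$. Otherwise $\varphi=\varphi_{A_j}(z)$ is within $1/(4m)$ of $r_j$ by \eqref{close}, and for $l\neq j$,
\[
\Big(r_j\varphi-\frac{r_j^2}2\Big)-\Big(r_l\varphi_{A_l}(z)-\frac{r_l^2}2\Big)\geq\frac{(\varphi-r_l)^2-(\varphi-r_j)^2}2-\frac{2}{8m^2}\geq0.
\]
The same argument applies to $\bA'$. Hence
\[
\Psi_\bA(z)\leq r_jr-r_j^2/2<\Psi_{\bA'}(z).
\]
As $r$ varies, the middle term describes an interval in $[0,4]$, and these intervals are disjoint for different $j$. On $\Omega_1$, the difference $|U_\bA-U_{\bA'}|$ is at least $w$ times the length of the part of $[0,4]$ that lies between $\Psi_\bA$ and $\Psi_{\bA'}$. We integrate Lemma \ref{expand} over $r$, sum over $j$, and do the same with $\bA$ and $\bA'$ exchanged. This gives \eqref{sep}.

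Now suppose that $\{U_\bA:\bA\in\mathcal P^m\}$ is partitioned into $e^E$ classes of $L^1$-diameter at most $c\eps/4$, with $c$ as in \eqref{sep}. Two tuples of one class differ in fewer than $m/2$ coordinates. So a class contains at most $2^m(\#\mathcal P)^{m/2}$ of the $(\#\mathcal P)^m$ tuples, and
\begin{equation}\label{count}
\ln\#\mathcal P\leq2\ln2+2E/m.
\end{equation}

\medskip\noindent\emph{Step 5: conclusion.}
If $\eps\geq d^{-1/2}$, take $m=1$. Lemma \ref{cover} applies with $B=e^{C\sqrt d}$, so $E\leq e^{C\sqrt d}D(C\sqrt d/\eps)$. Together with \eqref{count}, this gives \eqref{H1}.

Let $\eps\leq d^{-1/2}$. By Lemma \ref{crude} and scaling, the polytopes in $[-C\sqrt d,C\sqrt d]^d$ split into at most $\exp\big((C/(\eps\sqrt d))^{(d-1)/2}\big)$ classes of Hausdorff diameter at most $d^2\eps$. We may thus assume that $\mathcal P$ lies in one class. By \eqref{core}, $N(z,\theta)\geq e^{-Cd}|\theta|$ on $\Omega_2$. Hence $|\varphi_A-\varphi_{A'}|\leq\eta$ on $\Omega_2$ for $A,A'\in\mathcal P$, where $\eta=e^{Cd}\eps$. Take
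\[
m=\max\big(1,\lfloor(8\eta)^{-1/2}\rfloor\big)\geq e^{-Cd}\eps^{-1/2}.
\]
Then Step 4 applies, and Lemma \ref{cover} applies with $B=e^{Cd}$. So $E\leq e^{Cd}(\eps\sqrt d)^{-d/2}$, and
\[
E/m\leq e^{Cd}(\eps\sqrt d)^{-(d-1)/2}.
\]
Together with \eqref{count}, this gives \eqref{H2}. $\blacksquare$

\paragraph{Proof of Theorem \ref{upper}}
The proof of \eqref{dev} is the exponential moment argument of \cite{Br1}. For any set $P$, the difference $\mathcal A(P)-\mathcal A(G)$ is the sum of $n$ independent copies of
\[
W=I(X_1\in P\triangle G)-2\xi_1\big(I(X_1\in P)-I(X_1\in G)\big).
\]
Let $u=1/(4(1+\sigma^2))$ and $\delta=\mu(P\triangle G)$. Since $2\sigma^2u^2\leq u/2$,
\[
\E e^{-uW}\leq1-\delta(1-e^{-u/2})\leq e^{-u\delta/4},\qquad\E e^{uW}\leq1+\delta(e^{3u/2}-1)\leq e^{2u\delta}.
\]
Choose $P^*\in\mathcal N_\eps$ with $\mu(P^*\triangle G)\leq\eps$. By Markov's inequality and a union bound over $\mathcal N_\eps$, with probability at least $1-2e^{-x}$,
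\[
\frac{\bar n}{16}\mu(\hat G_\eps\triangle G)-H(\eps)-x\leq u\big(\mathcal A(\hat G_\eps)-\mathcal A(G)\big)\leq u\big(\mathcal A(P^*)-\mathcal A(G)\big)\leq\frac{\bar n\eps}2+x.
\]
This proves \eqref{dev}. Hence the risk is at most $8\eps+C(H(\eps)+1)/\bar n$, and it remains to choose $\eps$. If $\ln\bar n\leq\sqrt d$, there is nothing to prove.

Otherwise let $l=\min(\ln\bar n,d)$, $\Lambda=\ln(ed/l)$ and $\eps=C_1\Lambda\sqrt d/l$. If $\eps\geq1$, the risk of any estimator is at most $\eps$. If $\eps<1$, then \eqref{H1} gives
\[
\ln H(\eps)\leq\frac{Cl}{C_1\Lambda}(\Lambda+\ln\Lambda+\ln C_1)\leq\frac l2
\]
for $C_1$ large. So the risk is at most $8\eps+Ce^{-l/2}\leq C\eps$. This settles the second range of \eqref{rate}, and also the third range when $C_2\bar n^{-2/(d+1)}>1$, for any fixed $C_2$.

In the remaining case take $\eps=C_2\rho_{n,d}\leq d^{-1/2}$, where $C_2$ is four times the constant of \eqref{H2}. Then \eqref{H2} gives $(H(\eps)+1)/\bar n\leq C2^{-d}\bar n^{-2/(d+1)}\leq C\rho_{n,d}$. $\blacksquare$

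\paragraph{Proof of Theorem \ref{lower}}
We use random halfspaces, as in \cite{Na,KOS}, and Assouad's method. Let $\delta\in(0,1)$ and put
\[
a=\sqrt{1-\delta},\qquad\eps=\min\Big(1,\frac{\delta}{a^2\sqrt d}\Big),\qquad h=\frac{\eps}{32\sqrt d}.
\]
With probability at least $1/2$, the variable $\ln|X_1|$ is within $C/\sqrt d$ of $\frac12\ln\E|X_1|^2$. This follows from Chebyshev's inequality for large $d$ and is clear for bounded $d$. By the pigeonhole principle there is $R\in[c\sqrt d,C\sqrt d]$ such that the shell $\Sigma=\{Re^{-h}\leq|x|\leq R\}$ has $\mu(\Sigma)\geq c\eps$.

Let $q(u)$ be the probability that the first coordinate of a uniform unit vector exceeds $u$. The density $-q'$ is proportional to $(1-u^2)^{(d-3)/2}$. Put $\kappa=\frac18\min(d^{-1/2},\delta/(ad))$. For $u\in[a,a+\kappa]$ we have $u^2-a^2\leq\delta/(2d)$, so the density varies by a factor at most $2$ on this interval. Hence $q(a+\kappa/2)\geq q(a)/3$. Since $ae^h\leq a+2ah\leq a+\kappa/2$, we get
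\[
q(a)/3\leq q(aR/|x|)\leq q(a)\qquad\text{for }x\in\Sigma.
\]
Let $M=\lfloor1/(2q(a))\rfloor$, so that $1/4\leq Mq(a)\leq1/2$. Draw independent uniform unit vectors $\theta_1,\ldots,\theta_M$, and consider the caps $K_j=\{|x|\leq R,\ \theta_j\cdot x>aR\}$. Each $x\in\Sigma$ lies in exactly one cap with probability at least $1/24$. We can thus fix the $\theta_j$ so that the disjoint sets $K_j^*=K_j\setminus\bigcup_{i\neq j}K_i$ satisfy $\sum_j\mu(K_j^*)\geq c\eps$.

Under both designs $\theta_j\cdot X_1$ is $1$-subgaussian and $\mu$ has density at most $1$. Moreover $K_j$ lies in a cylinder of radius $R\sqrt\delta$ and height $R\delta$. Therefore
\[
\mu(K_j)\leq\pi_*:=\min\big(e^{-c_1a^2d},(C_3\delta)^{(d+1)/2}\big),\qquad C_3\geq2.
\]
For $\omega\in\{0,1\}^M$, let $G_\omega$ be the ball $\{|x|\leq R\}$ minus the caps $K_j$ with $\omega_j=1$. This set is closed and convex. It contains $K_j^*$ if $\omega_j=0$ and is disjoint from $K_j^*$ otherwise. If $\omega$ and $\omega'$ differ only in coordinate $j$, then $G_\omega\triangle G_{\omega'}\subseteq K_j$. So the Hellinger affinity of the two laws of one observation is at least
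\[
1-\pi_*\big(1-e^{-1/(8\sigma^2)}\big)\geq1-\frac{2\pi_*}{1+\sigma^2}.
\]
If $\bar n\pi_*\leq1/4$, the affinity for $n$ observations is at least $1/2$, and $\int\min(d\PP_{G_\omega},d\PP_{G_{\omega'}})\geq1/8$; see \cite[Section 2.4]{Ts}. For each $j$, pair the hypotheses along coordinate $j$ and count only the loss inside $K_j^*$. Averaging over $\omega$ gives
\[
\mathcal R_n(\mathcal C_d)\geq\frac1{16}\sum_j\mu(K_j^*)\geq c\eps.
\]

It remains to choose $\delta$ so that $\pi_*\leq e^{-l}$, where $l=\max(1,\ln(4\bar n))$. If $l\leq c_1d/2$, take $a^2=l/(c_1d)$, which gives $\eps\geq c\min(1,\sqrt d/l)$. Otherwise take $\delta=C_3^{-1}e^{-2l/(d+1)}$, which gives $\eps\geq cd^{-1/2}e^{-2l/(d+1)}$. In both cases $\eps\geq c\rho_{n,d}$. $\blacksquare$

\paragraph{Proof of Theorem \ref{fast}}
We use two known inequalities. The first is Ehrhard's \cite{Eh}: if $\Phi$ is the standard normal distribution function, then $\Phi^{-1}\circ\gamma$ is concave under Minkowski convex combinations of convex sets. The second is Ledoux's \cite{Le}: if $\V$ is smooth and convex, $\nu$ has density proportional to $e^{-\V}$, and $(P_t)$ is the semigroup generated by $Lg=\tr\nabla^2g-\nabla\V\cdot\nabla g$, then
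\begin{equation}\label{ledoux}
\|g-P_tg\|_1\leq2\sqrt t\,\|\nabla g\|_1\qquad\text{for all bounded Lipschitz }g.
\end{equation}

Let $\eps=C_4(\ln ed)^3\sqrt d/\ln\bar n\geq d^{-1/2}$. We may assume that $\eps<1$. Take
\[
t=\frac{\eps}{\sqrt d\,\ln(ed)}\leq\eps^2,\qquad k=\Big\lceil\frac{2\ln(1/\eps)}t\Big\rceil.
\]
For $C_4$ large, $(d+1)^k\leq\eps^2\bar n$. So $\hat f$ has at most $n$ coefficients and $k\leq d$, which gives the bound on the number of operations. Let
\[
f(x)=\gamma\big((G-\sqrt{1-t}\,x)/\sqrt t\big).
\]
The Hermite coefficients of $f$ are those of $I(\cdot\in G)$ multiplied by $(1-t)^{\|j\|_1/2}$. Each empirical coefficient is unbiased and has variance at most $1/\bar n$. Hence
\begin{equation}\label{L2}
\E\|\hat f-f\|_2^2\leq e^{-tk}+(d+1)^k/\bar n\leq2\eps^2.
\end{equation}
Put $\alpha=\gamma(G)$ and $G'=G/\sqrt{1-t}$. Scaling by $\sqrt{1-t}$ changes the Gaussian measure of any set by at most $Ct\sqrt d\leq C\eps$, by Pinsker's inequality. So it suffices to compare $G'$ with $\{\hat f>1/2\}$. If $\alpha\in\{0,1\}$, then \eqref{L2} is enough. We assume that $0<\alpha<1$.

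We first show that
\begin{equation}\label{NS}
\kappa:=\|f-I(\cdot\in G)\|_1\leq C\sqrt{\eps(\alpha+\eps)}.
\end{equation}
We follow Nazarov's argument \cite{Na}, keeping track of $\alpha$. By approximation we may take $G$ to be a polytope. Let its facets have Gaussian areas $\Gamma_j$ and lie in the hyperplanes $\theta_j\cdot x=b_j$, where $\theta_j$ is the outer unit normal. The outer prisms over the facets are disjoint, so
\[
1\geq\sum_j\Gamma_j\int_0^\infty e^{-b_js-s^2/2}\,ds\geq c\sum_j\Gamma_j\frac{1+(b_j)_-}{1+(b_j)_+}.
\]
By the divergence theorem and the tail bound for $\chi^2$ variables,
\[
\sum_j\Gamma_jb_j=\int_G(d-|x|^2)\,d\gamma\leq C\alpha\sqrt d\,\ln(e/\alpha).
\]
By the Cauchy--Schwarz inequality, $\Gamma=\sum_j\Gamma_j$ therefore satisfies $\Gamma^2\leq C(\Gamma+1+\alpha\sqrt d\ln(e/\alpha))$. Hence $\Gamma^2\leq C(1+(\alpha+\eps)\sqrt d\ln(ed))$. Inequality \eqref{ledoux}, applied to Lipschitz approximations of the indicator of $G$, gives $\kappa\leq C\sqrt t\,\Gamma$. This proves \eqref{NS}.

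By Ehrhard's inequality $u=\Phi^{-1}\circ f$ is concave. Since $\gamma$ is log-concave, the function $F(s)=\gamma(u\geq s)$ is log-concave. For a standard normal variable $Z$,
\[
\E F(Z)=\int\Phi(u)\,d\gamma=\alpha.
\]
By Markov's inequality, $|F(s)-\alpha|\leq C\kappa$ for $|s|\leq2$. We claim that
\begin{equation}\label{claim}
F(0)\geq\alpha-C\eps,\qquad F(-\sqrt\eps)-F(\sqrt\eps)\leq C\eps.
\end{equation}
If $\alpha\leq C_5\eps$, this is immediate from \eqref{NS}. Otherwise, for $C_5$ large, we have $|F-\alpha|\leq\alpha/2$ on $[-2,2]$, and the concave function $\ln F$ varies by at most $C\sqrt{\eps/\alpha}$ there. So it is Lipschitz on $[-1,1]$ with constant $C\sqrt{\eps/\alpha}$, which gives the second part of \eqref{claim}. Its tangent at $0$ gives $F(s)\leq F(0)e^{bs}$ for all $s\in\R$, with $b^2\leq C\eps/\alpha$. Hence $\alpha=\E F(Z)\leq F(0)e^{b^2/2}$, which gives the first part.

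If $x\notin G'$, a hyperplane strictly separates $\sqrt{1-t}\,x$ from $G$, so $f(x)<1/2$. Thus $\{u\geq0\}\subseteq G'$, and $\gamma(G'\triangle\{u\geq0\})=\gamma(G')-F(0)\leq C\eps$. Finally, $|f-1/2|\geq c\sqrt\eps$ where $|u|\geq\sqrt\eps$. So \eqref{claim} and Markov's inequality give
\[
\gamma\big(G'\triangle\{\hat f>1/2\}\big)\leq C\eps+C\|\hat f-f\|_2^2/\eps,
\]
and we conclude with \eqref{L2}. $\blacksquare$

\section{Appendix: proof of the lemmas}

\paragraph{Proof of Lemma \ref{crude}}
This is the reduction to smooth functions behind \cite{Bro}. We may assume that $\delta\leq\sqrt d$. Let $g_A$ be the Euclidean distance to $A$, restricted to the boundary of $[-1,2]^d$. Given a unit vector $\theta$, follow the ray in direction $\theta$ from a support point of $A$ until it meets this boundary at $y$. Then $g_A(y)=\theta\cdot y-h_A(\theta)$ and $g_{A'}(y)\geq\theta\cdot y-h_{A'}(\theta)$. So the Hausdorff distance between $A$ and $A'$ is at most $\sup|g_A-g_{A'}|$.

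On each of the $2d$ facets $g_A\geq1$, so both $g_A$ and its gradient are $1$-Lipschitz there. Put on the facet a grid of mesh at most $\sqrt{\delta/d}$ with at most $(25d/\delta)^{(d-1)/2}$ points, listed so that consecutive points are neighbors. At each point, record $g_A$ rounded to a multiple of $\delta$, and its tangential partial derivatives rounded to multiples of $\sqrt{\delta/d}$. There are at most $(Cd/\delta)^d$ possible records at the first point. By Taylor's formula, each record leaves at most $C^d$ possibilities for the next one, and two functions with the same records differ by at most $C\delta$. The first assertion follows on replacing $\delta$ by $\delta/C$.

For the second assertion, each level set of the distance to $A'$ at a positive level has area at most $2d$ inside the cube, since it is part of the boundary of a convex subset of the cube. By the coarea formula, $A\setminus A'$ has volume at most $2d\delta$. The same holds for $A'\setminus A$. $\square$

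\paragraph{Proof of Lemma \ref{expand}}
We move each point of $A\setminus A'$ by a distance $r$ along a normal field of $A'$, and show that this map does not compress the measure too much.

Write $A'=\bigcap_k\{a_k\cdot x\leq t_k\}$ and $F(x)=\sum_k(a_k\cdot x-t_k)_+^3$. The function $F$ is convex, of class $C^2$, and vanishes exactly on $A'$. For $x\notin A'$ put $\theta(x)=\nabla F(x)\neq0$. By convexity, $\theta(x)\cdot x>h_{A'}(\theta(x))$. Consider the equation
\begin{equation}\label{move}
T(z)=x+r\,\nabla_\theta N(z,\theta(x)),\qquad x\notin A'.
\end{equation}
Since $N(z,\cdot)$ is a Euclidean norm, $\theta'\cdot\nabla_\theta N(z,\theta)\leq N(z,\theta')$ for all $\theta'$, with equality for $\theta'=\theta$. Hence
\begin{equation}\label{levels}
\text{if \eqref{move} holds and }x\in A,\quad\text{then}\quad\varphi_A(z)\leq r<\varphi_{A'}(z).
\end{equation}
We introduce
\[
b=\frac{\beta p}N,\qquad\tau=\frac{\beta^2\,v\cdot p}N,\qquad\omega=\beta b+\beta^2\tau v.
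\]
Then $|b|^2+\tau^2=1$, $\beta\,v\cdot b=\tau$ and $\nabla_\theta N=(s_i\omega_i)_{i\leq d}$.

\medskip\noindent\emph{For each $x\in T(\Omega_0)\setminus A'$, equation \eqref{move} has a solution $z\in\Omega_1$.}
Let $x=T(z^0)$. The equation reads
\[
z_i=z_i^0+rq_i\omega_i,\qquad q_i=\frac{T'(z_i)}{\int_0^1T'(z_i^0+u(z_i-z_i^0))\,du}\leq e^{2\iota|z_i-z_i^0|}.
\]
Let $k_i=1+\beta|V'(z_i^0)|$, and consider the box $|z_i-z_i^0|\leq12\beta k_i$, $i\leq d$. For large $d$, we have on this box $q_i\leq2$ and $|\omega_i|\leq\beta+\beta^2|v_i|\leq2\beta k_i$. Brouwer's theorem gives a solution in the box. By \eqref{core}, it satisfies $|z-z^0|\leq C\beta\sqrt d$. So $\V(z)\leq\V(z^0)+C\beta d$, and $z\in\Omega_1$ for large $d$.

\medskip\noindent\emph{For each $z$, equation \eqref{move} has at most one solution $x$.}
If $x_1$ and $x_2$ are solutions and $\theta_j=\theta(x_j)$, then
\[
x_1-x_2=-r\big(\nabla_\theta N(z,\theta_1)-\nabla_\theta N(z,\theta_2)\big).
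\]
Take the inner product with $\theta_1-\theta_2$. By convexity of $F$ and of $N(z,\cdot)$, the left side is nonnegative and the right side is nonpositive, so both vanish. For a Euclidean norm this forces $\theta_1$ and $\theta_2$ to be positively proportional. Then the two gradients agree, and $x_1=x_2$.

\medskip\noindent\emph{The Jacobian.}
The derivative in $x$ of the right side of \eqref{move} is $\mathrm{Id}+r\nabla_\theta^2N\,\nabla^2F$. Its determinant is at least $1$, because a product of two positive semidefinite matrices has nonnegative eigenvalues. By the implicit function theorem, the solution $x(z)$ is defined on an open set and is of class $C^1$. Differentiating $T(z)-r(s_i\omega_i)_i$ in $z$ at fixed $\theta$, we get
\[
|\det Dx(z)|\leq|\det(\mathrm{Id}-rM)|\prod_is_i,\qquad M=\partial_z\omega-\iota\diag(v_i\omega_i).
\]
Put $e_i=(v_i'-\iota v_i^2)b_i$ and $g=\nabla_z\ln N$. From $\partial p_i/\partial z_i=-\iota v_ip_i$ we find
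\[
g_i=-\iota v_ib_i^2+\beta\tau e_i,\qquad\nabla_z\tau=\beta e-\tau g,\qquad\partial_zb=-\iota\diag(v_ib_i)-bg^\top.
\]
In particular $|e|$, $|g|$ and $|\nabla_z\tau|$ are at most $C$. It follows that $M=\diag(m_i)+M'$, where
\[
m_i=-2\iota\beta v_ib_i+\beta^2\tau(v_i'-\iota v_i^2),\qquad M'=-\beta\,bg^\top+\beta^2\,v(\nabla_z\tau)^\top.
\]
We have $|m_i|\leq C\beta\leq1/6$ for large $d$. The matrix $M'$ has rank at most $2$, and on $\Omega_1$ its operator norm is at most $C$, by \eqref{core}. Using $\beta\,v\cdot b=\tau$, we obtain
\[
|\det(\mathrm{Id}-rM)|\leq C\prod_i(1-rm_i)\leq C\exp\Big(-r\tau\beta^2\sum_i(v_i'-\iota v_i^2)\Big).
\]
Let $f_\mu$ and $f_\nu$ be the densities of $\mu$ and $\nu$. Under (U), $f_\mu(x)\prod_is_i\leq f_\nu(z)$. Under (N), $v=z$ and $x=z-r\omega$, so
\[
f_\mu(x)\leq f_\nu(z)e^{r\,v\cdot\omega}=f_\nu(z)\exp\big(r\tau+r\tau\beta^2|v|^2\big).
\]
In both cases, for $z\in\Omega_1$,
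\[
f_\mu(x(z))\,|\det Dx(z)|\leq Ce^{-r\tau S}f_\nu(z)\leq Cw(z)f_\nu(z).
\]
The image of $\{z\in\Omega_1:x(z)\in A\}$ under $x(\cdot)$ contains $(A\setminus A')\cap T(\Omega_0)$. The area formula and \eqref{levels} complete the proof. $\square$

\paragraph{Proof of Lemma \ref{interp}}
Since $\chi$ is nondecreasing, $U_\bA$ is the maximum, over $j\leq m$ and unit vectors $\theta$, of the smooth functions
\[
u_{j,\theta}=\zeta\,w\,\chi\big(r_j\psi-r_j^2/2\big),\qquad\psi=\frac{\ell}{N(\cdot,\theta)},\qquad\ell(z)=\theta\cdot T(z)-h_{A_j}(\theta).
\]
These functions vanish outside $\Omega_2$ and form a compact family in $C^2$. So $U_\bA$ is Lipschitz and semiconvex.

\medskip\noindent\emph{A pointwise bound.}
For a smooth function $u$ put $[u]=|Lu|+\|\nabla^2u\|_{\mathrm{HS}}$, where $Lu=\tr\nabla^2u-v\cdot\nabla u$. Then
\[
[u_1u_2]\leq|u_1|[u_2]+|u_2|[u_1]+4|\nabla u_1||\nabla u_2|,\qquad[F(u)]\leq|F'(u)|[u]+2|F''(u)||\nabla u|^2.
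\]
We claim that
\begin{equation}\label{second}
[u_{j,\theta}]\leq C\sqrt d\,w.
\end{equation}
Fix $z\in\Omega_2$. Rescaling $\theta$ does not change $\psi$, so we may assume that $N(z,\theta)=1$. Then $|p|\leq\beta^{-1}$ and $|v\cdot p|\leq\beta^{-2}$. All the following estimates are at the point $z$.

We have $\nabla\ell=p$, $\nabla^2\ell=-\iota\diag(v_ip_i)$ and $L\ell=-(1+\iota)\,v\cdot p$. Hence
\[
|\nabla\ell|\leq\beta^{-1},\qquad[\ell]\leq C\beta^{-2}.
\]
Write $N^2=N_1+N_2^2$, with $N_1=\beta^2|p|^2$ and $N_2=\beta^2v\cdot p$. Under (N), $N_1$ is constant. Under (U), $v_i$ is bounded and the first two derivatives of $p_i^2$ are at most $Cp_i^2$ in absolute value. So $|\nabla N_1|+[N_1]\leq C$. In both cases the first two derivatives of $v_ip_i$ are at most $C|p_i|$ in absolute value, so
\[
|\nabla N_2|\leq C\beta,\qquad[N_2]\leq C\beta^2(\sqrt d+|v|)\,|p|\leq C\beta^{-1}.
\]
Therefore $|\nabla(1/N)|\leq C$ and $[1/N]\leq C\beta^{-1}$. The derivatives of $\chi$ vanish at $r_j\psi-r_j^2/2$ unless $|\ell|=|\psi|\leq7$. In that case $|\nabla\psi|\leq C\beta^{-1}$ and $[\psi]\leq C\beta^{-2}$. Thus the bounded function $u=\chi(r_j\psi-r_j^2/2)$ always satisfies
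\[
|\nabla u|\leq Cd^{1/4},\qquad[u]\leq C\sqrt d.
\]
Next, the first derivative of $V''-V'^2$ is at most $C(1+|V'|)$ in absolute value, and its second derivative is bounded. So $|\nabla S|\leq C$ and $[S]\leq C\sqrt d$ by \eqref{core}. This gives $|\nabla w|\leq Cw$ and $[w]\leq C\sqrt d\,w$. Finally $|\nabla\zeta|+[\zeta]\leq C$. The product rule now gives \eqref{second}.

\medskip\noindent\emph{Interpolation.}
We apply the classical Landau--Kolmogorov argument along the flow $\dot z=y$, $\dot y=-\nabla\V(z)$. This flow preserves $\nu\otimes\gamma$, and we start it from that law. Along the flow, the second time derivative of a smooth function $u$ is
\[
\ddot u=Lu+\big(y^\top\nabla^2u\,y-\tr\nabla^2u\big).
\]
For fixed $z$, the mean of $|\ddot u|$ over $y$ is at most $\sqrt2\,[u]$. Let $J(z,y)$ be the minimum of $|\ddot u_{j,\theta}|$ over the pairs $(j,\theta)$ with $u_{j,\theta}(z)=U(z)$. By \eqref{second} and $\|w\|_1\leq C$, we have $\E J\leq C\sqrt d$.

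The function $t\mapsto U(z_t)$ is locally semiconvex, so the singular part of its second derivative is nonnegative. Wherever it is twice differentiable, its second derivative is at least that of any $u_{j,\theta}$ touching it from below, hence at least $-J(z_t,y_t)$. So, almost surely,
\[
R_t:=U(z_t)-U(z_0)-t\,y_0\cdot\nabla U(z_0)\geq-\int_0^t(t-s)J(z_s,y_s)\,ds.
\]
By stationarity and the symmetry of $y_0$, $\E R_t=0$. Therefore $\E|R_t|=2\E(R_t)_-\leq C\sqrt d\,t^2$. The same holds for $U'$. Subtracting the two expansions, we obtain
\[
t\sqrt{2/\pi}\,\|\nabla(U-U')\|_1=t\,\E|y_0\cdot\nabla(U-U')(z_0)|\leq2\|U-U'\|_1+C\sqrt d\,t^2.
\]
The lemma follows by optimizing over $t>0$. $\square$

\paragraph{Proof of Lemma \ref{cover}}
Let $\Pi$ be the spectral projection of $-L$ on $[0,\lambda]$ in $L^2(\nu)$. We write $I_E$ for the indicator of a set $E$ and for multiplication by it. As in the work of Landau and Pollak \cite{LP}, we use the localized projection $\mathcal T=I_{\Omega_2}\Pi I_{\Omega_2}$.

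\medskip\noindent\emph{The trace of $\mathcal T$ is at most $D(\lambda)$.}
In dimension one, let $\varrho$ be the invariant density, and let $q_t(z)$ be the transition density of $P_t$ from $z$ to $z$ with respect to Lebesgue measure. Under (N), Mehler's formula gives, with $a=e^{-t}$,
\[
q_t(z)=\frac1{\sqrt{2\pi(1-a^2)}}\exp\Big(-\frac{z^2}2\,\frac{1-a}{1+a}\Big).
\]
Under (U), conjugation by $\sqrt\varrho$ turns $-L$ into $\mathcal D^*\mathcal D$, where $\mathcal D=\partial+\tanh z$. The kernel of $\mathcal D$ is spanned by $\sqrt\varrho$, and $\mathcal D\mathcal D^*=1-\partial^2$. So $e^{-t\mathcal D^*\mathcal D}$ is the projection on $\sqrt\varrho$ plus $\mathcal D^*(1-\partial^2)^{-1}e^{-t(1-\partial^2)}\mathcal D$. This gives the classical formula
\[
q_t(z)=\varrho(z)+\frac1{2\pi}\int_\R e^{-t(1+k^2)}\,\frac{k^2+\tanh^2z}{k^2+1}\,dk.
\]
In both cases $q_t\leq\varrho+\kappa_t$, where $\kappa_t=Ce^{-t}(1+t^{-1/2})$. For (N) and $t\geq1$, this holds because the derivative of Mehler's formula in $a\in[0,1/e]$ is bounded uniformly in $z$.

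Now $\Pi\leq e^{t\lambda}P_t$. By \eqref{core}, $I_{\Omega_2}\leq\exp(h(Cd-\sum_i|z_i|))$ for every $h>0$. Hence
\[
\tr\mathcal T\leq e^{t\lambda}\int_{\Omega_2}\prod_iq_t(z_i)\,dz\leq e^{t\lambda+Chd}\,(1+2\kappa_t/h)^d.
\]
If $\lambda\leq d$, take $t=2\ln(ed/\lambda)$ and $h=\lambda/d$. If $\lambda>d$, take $t=d/\lambda$ and $h=1$. In both cases $\tr\mathcal T\leq D(\lambda)$.

\medskip\noindent\emph{Approximation of sets.}
Let $\mathcal W$ be the span of the eigenvectors of $\mathcal T$ with eigenvalue at least $1/2$. Then $\dim\mathcal W\leq2D(\lambda)$. For a measurable set $E\subseteq\Omega_2$,
\[
\operatorname{dist}_{L^2}(I_E,\mathcal W)^2\leq2\langle I_E,I_E-\mathcal TI_E\rangle=2\langle I_E,I_E-\Pi I_E\rangle\leq4\langle I_E,I_E-P_{1/\lambda}I_E\rangle.
\]
Take an $\eta$-net of the unit ball of $\mathcal W$ with at most $(3/\eta)^{2D(\lambda)}$ elements $g$, and let $\mathcal E$ be the family of the sets $\{g>1/2\}$. For every such $E$ there is $E'\in\mathcal E$ with
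\begin{equation}\label{sets}
\nu(E\triangle E')\leq16\|I_E-P_{1/\lambda}I_E\|_1+4\eta^2.
\end{equation}

\medskip\noindent\emph{Approximation of functions.}
Let $u$ be a Lipschitz function that vanishes outside $\Omega_2$, with $|u|\leq B\eps$. Apply \eqref{ledoux} to $\min(1,(u-a)_+/h)$, integrate over $a$, and let $h\to0$. Fatou's lemma gives
\begin{equation}\label{coarea}
\int_0^\infty\|I_{\{u>a\}}-P_{1/\lambda}I_{\{u>a\}}\|_1\,da\leq2\lambda^{-1/2}\|\nabla u\|_1,
\end{equation}
and the same holds for $-u$. Let $\eps'=\eps/16$. For every $a\in(0,\eps')$, the function $u$ is uniformly within $\eps'$ of
\[
\eps'\sum_{0\leq k\leq16B}\big(I_{\{u>a+k\eps'\}}-I_{\{-u>a+k\eps'\}}\big).
\]
Replace each of these sets, of which there are at most $34B$, by its approximation \eqref{sets}, with $\eta^2=1/(136B)$. Average over $a$ and use \eqref{coarea}. For some $a$, the resulting function is within
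\begin{equation}\label{approx}
\eps/8+C\lambda^{-1/2}\|\nabla u\|_1
\end{equation}
of $u$ in $L^1$. It belongs to a family $\mathcal F$ that does not depend on $u$, with $\ln\#\mathcal F\leq CB^2D(\lambda)$.

\medskip\noindent\emph{Iteration.}
Take $\lambda=C_6\sqrt d/\eps$ with $C_6$ large. Consider a subset of $\mathcal U$ of $L^1$-diameter at most $\delta$, where $\delta\geq\eps$, and fix an element $U_0$ of it. For any element $U$ of the subset, Lemma \ref{interp} shows that for $u=U-U_0$ the quantity \eqref{approx} is at most
\[
\eps/8+C\sqrt{\delta\eps/C_6}\leq\delta/4.
\]
So the subset splits into at most $\#\mathcal F$ classes of diameter at most $\delta/2$. Starting from $\delta=B\eps$, we reach diameter $\eps$ after $\lceil\log_2B\rceil$ rounds. $\square$

\end{document}
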